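\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\mathfrak p}
\newcommand{\bx}{\mathbf x}
\newcommand{\gen}[1]{\langle #1\rangle}

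\begin{document}

\title[PBW deformations without the Koszul hypothesis]
{Poincar\'e-Birkhoff-Witt deformations of smash product algebras without the Koszul hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For any bialgebra $H$ and any $\NN$-graded $H$-module algebra $B$, we describe all Poincar\'e-Birkhoff-Witt (PBW) deformations of $B\#H$ by three explicit families of equations. The last family need only be imposed on syzygies that generate up to torsion. As a result, the cubic conditions known for Koszul algebras remain sufficient for some quadratic algebras whose $\Tor_3$ is not concentrated in degree three. On the other hand, we construct one quadratic algebra, acted on by cyclic groups, for which no equations of bounded degree in our criterion suffice and the PBW property is undecidable.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

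This paper characterizes the Poincar\'e-Birkhoff-Witt (PBW) deformations of a smash product $B\#H$, where $B$ is an arbitrary graded $H$-module algebra over a field $k$. The problem is well understood when $B$ is Koszul. The case $H=k$ is treated in \cite{BG,PP}. Walton and Witherspoon \cite[Theorem~3.1]{WW} settled the case of a Hopf algebra with bijective antipode, when only the relations of $B$ are deformed. Shepler and Witherspoon \cite{SW}, in characteristic other than two, deform the action as well, and Positselski \cite{Po} treats Koszul rings over a noncommutative base. In all of these results the obstructions occur in degree at most three.

Outside the Koszul case, the degrees to be examined have been bounded by the top degree of $\Tor_3$. This was done by Berger and Ginzburg \cite{BeG} for $N$-homogeneous algebras, by Cassidy and Shelton \cite{CS} for finitely presented graded algebras over a field, and by Ardizzoni, Saracco and \c Stefan \cite{ASS} over a base ring. The homological criterion of \cite{ASS} is for algebras generated in degree one that have a minimal bimodule of relations, and it keeps the bimodule of generators fixed.

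Theorem~\ref{thm:intro} below goes further in two ways. First, it has no hypothesis beyond the grading: $B$ need not be Koszul, quadratic, connected or finitely generated, $H$ need not have an antipode, and both the action and the relations are deformed. Second, it does not require all of $\Tor_3$ to be examined. As far as we know, this second point is new even for $H=k$.

\begin{definition}\label{def:PBW}
A {\it PBW deformation} of an $\NN$-graded algebra $A$ is a filtered algebra $D=\bigcup_{n\ge0}F_nD$ together with a graded isomorphism $A\to\gr D$. When $D$ is given by adding lower order terms to defining relations of $A$, the isomorphism is required to be the canonical map.
\end{definition}

This is the property used in the proof in \cite{WW}, and it is called {\it strong} PBW in \cite{SW}. For a graded space $X$ we write $X_{\le n}$ and $X_{<n}$ for the evident sums of components.

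\begin{notation}\label{not:data} [$H,B,A,T,I,E,\lambda,\kappa,\D_{\lambda,\kappa}$]

\noindent (i) Let $H$ be a bialgebra, and let $B\neq0$ be an $\NN$-graded left $H$-module algebra in which every $B_n$ is a submodule. Put $A=B\#H$, with $H$ in degree $0$.

\smallskip
\noindent (ii) Fix a presentation $B=T/(I)$. Here $T=T_k(V)$ for an $\NN$-graded space $V$, and $I\subseteq T$ is a graded subspace. We choose it so that the quotient map $\pi:T\to B$ is injective on $k\oplus V$. Neither $V$ nor $I$ has to be finite dimensional or stable under $H$. Fix a graded linear section $\sigma$ of $\pi$ with $\sigma\pi=\id$ on $k\oplus V$.

\smallskip
\noindent (iii) Put $E=T\ot H$, a left $T$-module and a right $H$-module containing $T$ and $H$. Tensoring with $H$ gives maps $\pi:E\to A$ and $\sigma:A\to E$.

\smallskip
\noindent (iv) Let $\lambda:H\ot V\to E$ and $\kappa:I\to E$ be linear maps with $\lambda(H\ot V_n)\subseteq E_{<n}$, $\kappa(I_n)\subseteq E_{<n}$ and $\lambda(1\ot V)=0$. Let $\D_{\lambda,\kappa}$ be the filtered algebra generated by the algebra $H$ and the space $V$, subject to
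\[
hv=\sum\sigma(h_1\cdot v)h_2+\lambda(h\ot v),\qquad r=\kappa(r)\qquad(h\in H,\ v\in V,\ r\in I).
\]
\end{notation}

Every PBW deformation of $A$ has this form [Proposition~\ref{prop:all}]. To state the criterion we need a product that moves $H$ to the right, and a map that reduces elements of $E$ to $A$.

\begin{notation}\label{not:N} [$*,Y,Z,K,N$]

\noindent (i) The rule $(t\ot h)*v=t\big(\sum\sigma(h_1\cdot v)\ot h_2+\lambda(h\ot v)\big)$ makes $E$ a right module over the free algebra $T$. Put $e*(t\ot h)=(e*t)h$. The resulting product on $E$ need not be associative.

\smallskip
\noindent (ii) Put $Y=T\ot I\ot T$, so that $Y\ot H=T\ot I\ot E$. Define $\partial_0,K:Y\ot H\to E$ by
\[
\partial_0(t\ot r\ot e)=tre,\qquad K(t\ot r\ot e)=t\kappa(r)*e.
\]
The $T$-bimodule of {\it syzygies} is $Z=\Ker(\partial_0:Y\to T)$. The elements $1\ot r\ot tr'-rt\ot r'\ot1$, for $r,r'\in I$ and $t\in T$, are the {\it trivial syzygies}.

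\smallskip
\noindent (iii) Fix a graded linear map $s:T\to Y$ with $\partial_0s=\id-\sigma\pi$, and tensor it with $H$. Since $Ks$ lowers degree, the sum
\[
N=\pi\circ\sum_{i\ge0}(Ks)^i:\ E\longrightarrow A
\]
is finite on each element.
\end{notation}

\begin{definition}\label{def:test}
A graded subspace $W\subseteq Z$ is a {\it test space} for $A$ if there is no nonzero $T$-bimodule map $Z\to A$, homogeneous of negative degree, that vanishes on $W$ and on the trivial syzygies.
\end{definition}

The space $Z$ is always a test space. If $B$ is connected and minimally presented, there is a test space isomorphic to $\Tor_3^B(k,k)$ [Lemma~\ref{lem:tor}], and smaller ones may exist. Here is the main result.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $W$ be any test space for $A$. Then $\D_{\lambda,\kappa}$ is a PBW deformation of $B\#H$ if and only if
\begin{enumerate}
\item[(a)] $N\big((h\ell)*v-h*(\ell*v)\big)=0$ for all $h,\ell\in H$ and $v\in V$;
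\item[(b)] $N\big(h*(r-\kappa(r))\big)=0$ for all $h\in H$ and $r\in I$;
\item[(c)] $NK(w)=0$ for all $w\in W$.
\end{enumerate}
\end{theorem}

Suppose that $B$ is quadratic, with $V=B_1$ and $I\subseteq V\ot V$. We call (a)--(c) for $W=Z_3\cong(I\ot V)\cap(V\ot I)$ the {\it cubic conditions}. For $\lambda=0$ they are the conditions of \cite{WW} [Corollary~\ref{cor:WW}]. The earlier results prove their sufficiency only when $\Tor_3^B(k,k)$ is concentrated in degree three. That hypothesis turns out not to be necessary.

\begin{theorem}[Theorem~\ref{thm:comm}, Example~\ref{ex:wheel}]\label{thm:introcomm}
Let $B$ be a commutative domain of codimension $c$, minimally defined by $m$ quadrics. Suppose that the linear relations among the quadrics have rank $m-c$ over $B$. Then, for every bialgebra $H$ acting on $B$, the cubic conditions characterize the PBW deformations of $B\#H$. Some of these algebras have $\Tor_3^B(k,k)_4\ne0$.
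\end{theorem}

One might hope that every finitely presented $B$ has a criterion of bounded degree, or at least that the algebras for which the cubic conditions suffice can be recognized. Neither is true.

\begin{theorem}[Theorem~\ref{thm:undec}]\label{thm:introundec}
Let $k$ be algebraically closed of characteristic zero. There is a finitely generated quadratic algebra $B$, with an explicit action of the cyclic group of order $p$ and an explicit parameter $\kappa_p$ for each prime $p$, such that:
\begin{enumerate}
\item[(i)] the set of $p$ for which $\D_{0,\kappa_p}$ is a PBW deformation is not recursive;
\item[(ii)] for every $n$, some $\D_{0,\kappa_p}$ satisfies {\rm(a)--(c)} with $W=Z_{\le n}$ and is not a PBW deformation.
\end{enumerate}
Moreover, no algorithm decides whether the cubic conditions are sufficient, for all $H$, for a given quadratic algebra defined over $\QQ$.
\end{theorem}

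Several ideas in the proofs are classical. That flatness amounts to lifting syzygies is familiar from commutative deformation theory \cite{Ar}, and it underlies the Diamond Lemma \cite{Be} and the criterion of \cite{CS}. The series $N$ has the form used in homological perturbation theory. Our obstruction is a bimodule analogue of the usual obstruction to lifting a deformation of a singularity by one order \cite{Ar}. Diophantine equations were first encoded in graded algebras by Anick \cite{An}. We do not claim that being a test space is necessary for $W$ to give a valid criterion.

Section~\ref{sec:background} collects facts on presentations and syzygies, and Section~\ref{sec:product} studies the product $*$. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:main}. Section~\ref{sec:examples} contains the proofs of Theorems~\ref{thm:introcomm} and~\ref{thm:introundec}, along with:
\begin{itemize}
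\item{} [Example~\ref{ex:wheel}] a non-Koszul toric ring for which the cubic conditions suffice;
\item{} [Example~\ref{ex:link}] a quadratic commutative domain for which they do not;
\item{} [Example~\ref{ex:dioph}] quadratic algebras whose syzygies are indexed by solutions of a Diophantine equation.
\end{itemize}

\section{Background material}\label{sec:background}

We first restate the PBW property as the injectivity of a linear map, and then describe some test spaces.

\subsection{Presentations of filtered algebras}

Write $\D=\D_{\lambda,\kappa}$, filtered by total degree in $V$, and define $\iota:E\to\D$ by $\iota(t\ot h)=th$. The first family of relations moves $H$ to the right without raising degree, so $F_n\D=\iota(E_{\le n})$.

The algebra $\D_{0,0}$ is spanned by $\sigma(B)H$ and maps onto $A$, so it equals $A$. Its relations hold in $\gr\D$, and this gives the canonical surjection $A\to\gr\D$. It is the map induced by the filtered map $\iota\sigma:A\to\D$. Surjectivity implies $\iota\sigma(A_{\le n})=F_n\D$ for all $n$. Therefore
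\begin{equation}\label{eq:inj}
\D\text{ is a PBW deformation of }A\iff\iota\sigma\text{ is injective.}
\end{equation}

\begin{proposition}\label{prop:all}
Every filtered algebra $D$ with $\gr D\cong A$ is isomorphic, as a filtered algebra, to some $\D_{\lambda,\kappa}$ that is a PBW deformation of $A$.
\end{proposition}

\begin{proof}
Identify $\gr D$ with $A$, so that $H\subseteq F_0D$, and lift each $V_n$ linearly to $F_nD$. Multiplication gives a filtered map $\iota':E\to D$ whose associated graded map is $\pi$. Hence $\iota'(E_{\le n})=F_nD$ for all $n$. For $v\in V_n$ and $r\in I_n$, the elements $hv-\iota'(\sum\sigma(h_1\cdot v)\ot h_2)$ and $\iota'(r)$ lie in $F_{n-1}D$. Choose preimages in $E_{<n}$ on bases, using a basis of $H$ that contains $1$ and the preimage $0$ when $h=1$. This defines $\lambda$, $\kappa$ and a filtered algebra map $\D_{\lambda,\kappa}\to D$. The composite $A\to\gr\D_{\lambda,\kappa}\to\gr D$ is the identity and the first map is onto, so both maps are bijective.
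\end{proof}

\subsection{Syzygies and test spaces}

For a graded subspace $W\subseteq Z$, let $\gen W$ be the $T$-subbimodule of $Z$ generated by $W$ and the trivial syzygies.

\begin{lemma}\label{lem:torsion}
Suppose that each $z\in Z$ satisfies $tz\in\gen W$ for some $t\in T$ such that left multiplication by $\pi(t)$ is injective on $B$. Then $W$ is a test space for $B\#H$, for every $H$. This applies in particular if $\gen W=Z$.
\end{lemma}

\begin{proof}
If a bimodule map $\omega:Z\to A$ vanishes on $\gen W$, then $\pi(t)\omega(z)=0$. Since $A$ is a free left $B$-module, $\omega(z)=0$.
\end{proof}

Now assume $V_0=0$, so that $I\subseteq V\ot T$. Write $t_0$ for the constant term of $t\in T$, and define
\begin{align*}
\varphi&:Y\to I\ot B,& \varphi(t\ot r\ot t')&=t_0r\ot\pi(t'),\\
\delta&:I\ot B\to V\ot B,& \delta(r\ot b)&=(\id\ot\pi)(r)\,b.
\end{align*}

\begin{lemma}\label{lem:tor}
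Assume $V_0=0$. Then $\gen W=Z$ if and only if $\varphi(W)$ generates the right $B$-module $\Ker\delta$. If the presentation of $B$ is minimal, then the minimal graded subspaces $W$ with $\gen W=Z$ are isomorphic to $\Tor_3^B(k,k)$.
\end{lemma}

\begin{proof}
We have $Y=(1\ot I\ot T)\oplus VY$ and $\partial_0(VY)=V\ot(I)$. Thus $y\in1\ot I\ot T$ is the first component of a syzygy exactly when $\delta\varphi(y)=0$. This shows $\varphi(Z)=\Ker\delta$.

If $z\in Z$ and $\varphi(z)=0$, then the first component of $z$ lies in $1\ot I\ot(I)$, and so in $\gen0+VY$. Since $Z\cap VY=VZ$, we get $z\in\gen0+VZ$. Conversely, $\varphi$ kills $\gen0+VZ$. Hence $Z/(\gen0+VZ)\cong\Ker\delta$ as right $T$-modules, and the first claim follows from the graded Nakayama lemma. For a minimal presentation, $I\ot B\to V\ot B\to B\to k$ begins the minimal free resolution of $k$. This gives the second claim.
\end{proof}

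\section{A product on $T\ot H$}\label{sec:product}

In this section we show that conditions (a) and (b) determine the kernel of $\iota:E\to\D$. The following identities hold for $t\in T$, $h\in H$ and $e,e'\in E$, directly from Notation~\ref{not:N}(i):
\begin{equation}\label{eq:rules}
\begin{gathered}
t*e=te,\qquad e*h=eh,\qquad (te)*e'=t(e*e'),\\
e*(te')=(e*t)*e',\qquad e*(e'h)=(e*e')h.
\end{gathered}
\end{equation}
Also $\iota(e*e')=\iota(e)\iota(e')$. Let $\pi_n:E\to A_n$ be the degree $n$ component of $\pi$. Because $\lambda$ lowers degree, for $e\in E_{\le m}$ and $e'\in E_{\le n}$ we have
\begin{equation}\label{eq:top}
e*e'\in E_{\le m+n},\qquad \pi_{m+n}(e*e')=\pi_m(e)\pi_n(e').
\end{equation}

\begin{notation} [$\rho,\partial,J_n,J$]
Put $\rho(r)=r-\kappa(r)$ and $\partial=\partial_0-K$, so that $\partial(t\ot r\ot e)=t\rho(r)*e$. Put $J_n=\partial\big((Y\ot H)_{\le n}\big)\subseteq E_{\le n}$ and $J=\bigcup_nJ_n$.
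\end{notation}

We have $\iota(J)=0$, $T_mJ_n\subseteq J_{m+n}$ and $J_nH\subseteq J_n$.

\begin{lemma}\label{lem:N}
Let $e\in E_{\le n}$.
\begin{enumerate}
\item[(i)] We have $e-\sigma N(e)\in J_n$. In particular, $N(e)=0$ implies $e\in J_n$.
\item[(ii)] We have $\pi_n(e)=0$ if and only if $e\in J_n+E_{<n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $e^{(i)}=(Ks)^ie$. Then $e^{(i)}-\sigma\pi e^{(i)}=\partial_0se^{(i)}=\partial se^{(i)}+e^{(i+1)}$, and we sum over $i$. For (ii), the degree $n$ components of elements of $J_n$ are exactly the elements of $\partial_0((Y\ot H)_n)=E_n\cap\Ker\pi$.
\end{proof}

Write $[e,e',e'']=(e*e')*e''-e*(e'*e'')$ for the associator.

\begin{proposition}\label{prop:ideal}
Assume conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:intro}. Then
\[
J_m*E_{\le n}+E_{\le m}*J_n\subseteq J_{m+n}
\]
for all $m,n$, and $\Ker\iota=J$.
\end{proposition}

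\begin{proof}
Elements of $V$, $I$ and $T$ are taken homogeneous below. By Lemma~\ref{lem:N}(i), the two conditions give $[h,\ell,v]\in J_{\deg v}$ and $h*\rho(r)\in J_{\deg r}$.

\smallskip
\noindent{\it Step 1: $[E_{\le l},E_{\le m},v]\subseteq J_{l+m+\deg v}$.}
Write $e*t=\sum_it_i\ot h^i$. By \eqref{eq:rules},
\[
[e,t\ot\ell,v]=[e*t,\ell,v]=\sum_it_i\,[h^i,\ell,v].
\]

\noindent{\it Step 2: $J_m*E_{\le n}\subseteq J_{m+n}$.}
We have
\[
(t\rho(r)*e)*v=t\rho(r)*(e*v)+[t\rho(r),e,v],
\]
so $J_m*v\subseteq J_{m+\deg v}$ by Step~1. Now iterate, and multiply on the right by $H$.

\smallskip
\noindent{\it Step 3: $[E_{\le l},E_{\le m},E_{\le n}]\subseteq J_{l+m+n}$.}
We have $[e,e',1]=0$ and $[e,e',t\ot h]=[e,e',t]h$, as well as
\[
[e,e',tv]=[e,e',t]*v+[e,e'*t,v].
\]
The claim follows from Steps~1 and~2 by induction on the length of the word $t$.

\smallskip
\noindent{\it Step 4: $E_{\le m}*J_n\subseteq J_{m+n}$.}
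With $e*t=\sum_it_i\ot h^i$ as before,
\[
e*(t\rho(r)*e')=\sum_i\big(t_i(h^i*\rho(r))\big)*e'-[e,t\rho(r),e'].
\]
Steps~2 and~3 apply to the two terms.

\smallskip
It follows that $(E/J,*)$ is an associative algebra. It receives algebra maps from $T$ and $H$, and the defining relations of $\D$ hold in it. The resulting map $\D\to E/J$, composed with $\iota$, is the quotient map $E\to E/J$. Hence $\Ker\iota\subseteq J$, and the reverse inclusion always holds.
\end{proof}

We say that $z\in Z_n$ {\it lifts} if $K(z)\in J_{n-1}$. Since $K(z)\in E_{<n}$, Lemma~\ref{lem:N}(i) shows that $z$ lifts whenever $NK(z)=0$.

\begin{lemma}\label{lem:lift}
Assume {\rm(a)} and {\rm(b)}. If all homogeneous elements of $W$ lift, then so do all homogeneous elements of $\gen W$.
\end{lemma}

\begin{proof}
We have $K(tzt')=tK(z)*t'$. By Proposition~\ref{prop:ideal}, the syzygies that lift therefore span a subbimodule. For a trivial syzygy of degree $n$,
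\begin{align*}
K(1\ot r\ot tr'-rt\ot r'\ot1)&=\kappa(r)*(tr')-r*(t\kappa(r'))\\
&=\kappa(r)*(t\rho(r'))-\rho(r)*(t\kappa(r')).
\end{align*}
Both terms lie in $J_{n-1}$, because $\kappa$ lowers degree.
\end{proof}

\section{Poincar\'e-Birkhoff-Witt Theorem for graded module algebras}\label{sec:main}

We now prove the main result, including a variant of condition (c) that does not mention $s$.

\begin{theorem}\label{thm:main}
Let $W$ be a test space for $A=B\#H$. Then $\D_{\lambda,\kappa}$ is a PBW deformation of $A$ if and only if
\begin{enumerate}
\item[(a)] $N\big((h\ell)*v-h*(\ell*v)\big)=0$ for all $h,\ell\in H$ and $v\in V$;
\item[(b)] $N\big(h*(r-\kappa(r))\big)=0$ for all $h\in H$ and $r\in I$;
\item[(c)] $NK(w)=0$ for all $w\in W$.
\end{enumerate}
The same is true with {\rm(c)} replaced by
\begin{enumerate}
\item[(c$'$)] every homogeneous element of $W$ lifts.
\end{enumerate}
\end{theorem}

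\begin{proof}
\underline{Necessity of the conditions.}
The arguments of $N$ in (a) and (b) lie in $\Ker\iota$, since $\iota$ is multiplicative and $\iota\rho=0$. So does $K(w)=-\partial(w)$. If $\iota(e)=0$, then $\iota\sigma N(e)=0$ by Lemma~\ref{lem:N}(i), and so $N(e)=0$ by \eqref{eq:inj}. Thus (a)--(c) hold, and (c) implies (c$'$).

\medskip
\noindent\underline{Sufficiency of the conditions.}
Assume (a), (b) and (c$'$). An induction on the degree of a syzygy is not available, because $W$ need not generate $Z$. We induct on the drop in degree instead. For $j\ge0$, consider the statements
\begin{align*}
(P_j)&\qquad K(Z_n)\subseteq J_{n-1}+E_{<n-j}\quad\text{for all }n;\\
(Q_j)&\qquad \pi_d(J_{d+j}\cap E_{\le d})=0\quad\text{for all }d.
\end{align*}
Statement $(P_0)$ holds because $K$ lowers degree.

\medskip
\noindent{\it Proof that $(P_j)$ implies $(Q_j)$.}
Fix $d$. We show that $\pi_d(J_n\cap E_{\le d})=0$ for $d\le n\le d+j$, by induction on $n$. The case $n=d$ is Lemma~\ref{lem:N}(ii).

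Let $n>d$ and let $e=\partial y\in E_{\le d}$, with $y\in(Y\ot H)_{\le n}$. Let $y'$ be the degree $n$ component of $y$. The degree $n$ component of $e$ is $\partial_0y'$, so $y'\in Z_n\ot H$. Since $n-j\le d$, statement $(P_j)$ gives
\[
\partial y'=-Ky'\in J_{n-1}+E_{<d}.
\]
Also $\partial(y-y')\in J_{n-1}$. Thus $e=e'+e''$ with $e''\in E_{<d}$ and $e'\in J_{n-1}\cap E_{\le d}$. By induction, $\pi_d(e)=\pi_d(e')=0$.

\medskip
\noindent{\it Construction of the obstruction $\omega$.}
Assume $(P_j)$, and hence $(Q_j)$. Given $z\in Z_n$, put $d=n-j-1$ and write
\[
K(z)=e'+e,\qquad e'\in J_{n-1}=J_{d+j},\quad e\in E_{\le d}.
\]
Set $\omega(z)=\pi_d(e)$. By $(Q_j)$ this does not depend on the decomposition. We obtain a linear map $\omega:Z\to A$ of degree $-j-1$.

Let $t,t'\in T$ be homogeneous, with degrees adding up to $m$. Then
\[
K(tzt')=te'*t'+te*t'.
\]
The first term lies in $J_{n+m-1}$ by Proposition~\ref{prop:ideal}, and the second lies in $E_{\le d+m}$. So \eqref{eq:top} gives $\omega(tzt')=\pi(t)\omega(z)\pi(t')$. That is, $\omega$ is a $T$-bimodule map.

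\medskip
\noindent{\it Proof that $(P_j)$ implies $(P_{j+1})$.}
If $z$ lifts, we may take $e=0$, so $\omega(z)=0$. By (c$'$) and Lemma~\ref{lem:lift}, the map $\omega$ vanishes on $\gen W$. As $W$ is a test space, $\omega=0$. Hence, for any $z\in Z_n$, the element $e$ above lies in $J_d+E_{<d}$ by Lemma~\ref{lem:N}(ii). Since $d\le n-1$, we get $K(z)\in J_{n-1}+E_{<n-j-1}$.

\medskip
\noindent{\it Conclusion.}
We now know $(Q_j)$ for all $j$. Suppose that $a\in A$ is nonzero, with top component in degree $d$, and that $\iota\sigma(a)=0$. By Proposition~\ref{prop:ideal}, $\sigma(a)\in J_{d+j}\cap E_{\le d}$ for some $j\geq 0$. So the top component $\pi_d\sigma(a)$ of $a$ is zero, a contradiction. Thus $\iota\sigma$ is injective, and \eqref{eq:inj} finishes the proof.
\end{proof}

The following truncated statement will be needed in Section~\ref{sec:examples}.

\begin{lemma}\label{lem:trunc}
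If every homogeneous syzygy of degree at most $n$ lifts, then $NK(Z_{\le n})=0$.
\end{lemma}

\begin{proof}
Let $m\le n$ and let $\partial y\in E_{<m}$, with $y\in(Y\ot H)_{\le m}$. The degree $m$ component of $y$ lies in $Z_m\ot H$, so $\partial y\in J_{m-1}$. Consequently $J_n\cap E_{\le d}=J_d$ for all $d\le n$, and Lemma~\ref{lem:N}(ii) gives $J_n\cap\sigma(A)=0$. For $z\in Z_{\le n}$ we have $\sigma NK(z)\in J_n$ by Lemma~\ref{lem:N}(i). Hence $NK(z)=0$.
\end{proof}

Next we write out the cubic conditions when the action is not deformed. Let $B$ be quadratic and $\lambda=0$. Then $(E,*)$ is the algebra $T\#H$. Write $\kappa=\kappa^L+\kappa^C$, with values in $V\ot H$ and in $H$, and extend both maps right $H$-linearly to $I\ot H$. On $(I\ot V)\cap(V\ot I)$ define
\[
\alpha=\kappa^L\ot\id-\id\ot\kappa^L,\qquad\beta=\kappa^C\ot\id-\id\ot\kappa^C,
\]
where the values are multiplied out in $T\#H$.

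\begin{corollary}\label{cor:WW}
Let $H$ be a Hopf algebra, and let $B$ be a quadratic algebra for which $Z_3$ is a test space. Then $\D_{0,\kappa}$ is a PBW deformation of $B\#H$ if and only if $\kappa$ is $H$-linear for the adjoint action on $T\#H$, and
\[
\operatorname{Im}\alpha\subseteq I\ot H,\qquad\kappa^L\alpha=-\beta,\qquad\kappa^C\alpha=0.
\]
\end{corollary}

\begin{proof}
Condition (a) holds because $T\#H$ is associative. The map $N$ is the identity on $E_{\le1}$. For $x\in E_2$, the degree two component of $N(x)$ is $\pi(x)$, and $N(x)=\kappa(x)$ if $x\in I\ot H$.

Since $h*r=\sum(h_1\cdot r)\ot h_2$, condition (b) reads $h\kappa(r)=\sum\kappa(h_1\cdot r)h_2$. By the antipode axiom, this is equivalent to $\sum h_1\kappa(r)S(h_2)=\kappa(h\cdot r)$.

Finally, $Z_3$ consists of the pairs $(x,-x)\in(I\ot V)\oplus(V\ot I)$, and $K(x,-x)=\alpha(x)+\beta(x)$. The components of (c) in degrees $2$, $1$ and $0$ are the three displayed conditions.
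\end{proof}

If $B$ is Koszul, then $Z_3$ is a test space by Lemmas~\ref{lem:torsion} and~\ref{lem:tor}. We thus recover \cite[Theorem~3.1]{WW}, where the target of $\alpha$ is written as $I$, without assuming that the antipode is bijective.

\begin{remark}\label{rem:finite}
Suppose that $V$ and $I$ are finite dimensional and $V_0=0$. In two cases, finitely many syzygies suffice in (c). If $B$ is right noetherian, then $\Ker\delta$ is finitely generated, so one finite dimensional $W$ serves for all $H$. If $H$ is finite dimensional, then (c) is a system of polynomial equations in the finitely many coefficients of $\lambda$ and $\kappa$, and the Hilbert basis theorem applies. Theorem~\ref{thm:undec} shows that in the second case the choice cannot always be made independently of $H$.
\end{remark}

\section{Examples}\label{sec:examples}

We apply Theorem~\ref{thm:main} to two classes of algebras. In the first, fewer conditions are needed than $\Tor_3$ suggests. In the second, infinitely many are needed.

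\subsection{Commutative domains}

Let $V$ be finite dimensional with $V_0=0$. Let $S=T/(\Lambda)$ be its symmetric algebra, where $\Lambda$ is spanned by the commutators $[v,v']$. Let $B=S/\p$, where $\p\subseteq S_+^2$ is a homogeneous prime ideal of height $c$ with minimal homogeneous generators $f_1,\dots,f_m$. Choose homogeneous lifts $\tilde f_j\in T$ and put $I=\Lambda\oplus\bigoplus_jk\tilde f_j$.

Define $\theta:Y\to S^m$ to be zero on $T\ot\Lambda\ot T$, and to send $t\ot\tilde f_j\ot t'$ to the image of $tt'$, placed in coordinate $j$. This is a $T$-bimodule map. It maps $Z$ onto the module of relations
\[
R=\Big\{(g_j)\in S^m\ \Big|\ \sum g_jf_j=0\Big\}.
\]
It maps $\gen0$ onto the submodule generated by the Koszul relations $f_i\cdot f_j-f_j\cdot f_i=0$.

Let $W_0$ be spanned by the Jacobi syzygies
\[
\sum_{\text{cyclic}}\big(1\ot[v,v']\ot v''-v''\ot[v,v']\ot1\big),
\]
together with one homogeneous syzygy in $v\ot\tilde f_j\ot1-1\ot\tilde f_j\ot v+T\ot\Lambda\ot T$ for each $j$ and each $v$ in a homogeneous basis of $V$. The latter exist because $v\tilde f_j-\tilde f_jv\in(\Lambda)$.

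\begin{theorem}\label{thm:comm}
Let $w_1,\dots,w_{m-c}$ be homogeneous syzygies such that the images of the $\theta(w_i)$ in $B^m$ are linearly independent over $B$. Then $W=W_0+\sum_ikw_i$ is a test space for $B\#H$, for every $H$.

In particular, if $V=V_1$, the $f_j$ are quadrics, and the linear relations in $R$ have rank $m-c$ over $B$, then $Z_3$ is a test space for every $H$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:theta}
Z\cap\Ker\theta=\gen{W_0}\cap\Ker\theta.
\end{equation}
Put $Y'=T\ot\Lambda\ot T+(\gen{W_0}\cap\Ker\theta)$. The trivial syzygies between $\Lambda$ and $\tilde f_j$ show that $Y'$ contains $(\Lambda)\ot\tilde f_j\ot T$ and $T\ot\tilde f_j\ot(\Lambda)$. The second family in $W_0$ lets us move letters across $\tilde f_j$ modulo $Y'$. Hence $Y'=\Ker\theta$. So any $z\in Z\cap\Ker\theta$ is congruent modulo $\gen{W_0}$ to a syzygy of the presentation $S=T/(\Lambda)$. The Koszul complex of $S$ is exact. By Lemma~\ref{lem:tor}, the syzygies of $S$ are therefore generated by the Jacobi syzygies and the trivial ones. This proves \eqref{eq:theta}.

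It follows that $Z/\gen W\cong R/R'$, where $R'$ is generated by the $\theta(w_i)$ and the Koszul relations. Now localize at $\p$. After reordering the $f_j$, the minor of the matrix $(\theta(w_i))$ in the last $m-c$ columns is a unit of $S_\p$. So $f_1,\dots,f_c$ generate the maximal ideal of the $c$-dimensional regular local ring $S_\p$, and they form a regular sequence. Modulo the $\theta(w_i)$, any element of $R_\p$ is a relation among $f_1,\dots,f_c$ alone. It is then a combination of Koszul relations. Thus $(R/R')_\p=0$.

This means that each $z\in Z$ satisfies $tz\in\gen W$ for some $t$ with $\pi(t)\ne0$. Since $B$ is a domain, Lemma~\ref{lem:torsion} applies. In the quadratic case, $W_0\subseteq Z_3$ and $\theta(Z_3)$ is the space of linear relations, so we may choose $W\subseteq Z_3$.
\end{proof}

\begin{example}\label{ex:wheel}
Let $B$ be the subalgebra of $k[x_i,y\mid i\in\ZZ/5]$ generated by $a_i=x_ix_{i+1}$ and $b_i=x_iy$, each given degree one. This is the edge ring of the wheel with five spokes. Ohsugi and Hibi \cite[Example~2.1]{OH} showed that it is not Koszul, although its ideal is generated by the five quadrics
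\[
f_i=a_{i-1}b_{i+1}-a_ib_{i-1}.
\]
Here $\dim B=6$, so $c=4$ and $m-c=1$. Direct expansion gives two relations,
\[
\sum_ia_{i+2}f_i=0\qquad\text{and}\qquad\sum_ib_{i+2}b_{i+3}f_i=0.
\]
The first is linear and is nonzero in $B^5$. By Theorem~\ref{thm:comm}, the cubic conditions characterize the PBW deformations of $B\#H$ for every $H$.

The second relation is not generated by linear and Koszul relations. To see this, grade $S$ by degree in the $a_i$. The coefficients of the Koszul relations have positive degree. So it is enough to show that there is no nonzero relation $\sum l_if_i=0$ with the $l_i$ linear in the $b$'s alone. In such a relation, the coefficient of $a_i$ gives $l_{i+1}b_{i+2}=l_ib_{i-1}$. Then $l_i\in kb_{i+2}\cap kb_{i-2}=0$. We conclude that $\gen{Z_3}_4\ne Z_4$, and $\Tor_3^B(k,k)_4\ne0$ by Lemma~\ref{lem:tor}. The criteria of \cite{CS,ASS} would therefore call for conditions in degree four. This completes the proof of Theorem~\ref{thm:introcomm}.

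For instance, take $H=k$ and let $(\gamma_{ij})$ be an alternating matrix. Put $\kappa(\Lambda)=0$ and $\kappa(\tilde f_i)=\sum_j\gamma_{ij}a_{j+2}$. Then $K$ sends $W_0$, and a syzygy lying over the linear relation, into $\Lambda$. So $S/\big(f_i-\sum_j\gamma_{ij}a_{j+2}\big)_i$ is a PBW deformation of $B$.
\end{example}

For the rest of the paper, $k$ is algebraically closed of characteristic zero. The next example shows that the rank hypothesis in Theorem~\ref{thm:introcomm} cannot be omitted.

\begin{example}\label{ex:link}
Let $\mathfrak g\subset S$ be the ideal of $2\times2$ minors of a generic $3\times3$ matrix. It is a prime of height four, and $S/\mathfrak g$ is Gorenstein with $a$-invariant $-3$. Let $\mathfrak c=(f_1,\dots,f_4)$ be generated by four general quadrics in $\mathfrak g$. Then $S/\mathfrak c$ is a complete intersection with $a$-invariant $-1$. Put $\p=\mathfrak c:\mathfrak g$. By linkage \cite{PS}, the ideal $\p$ is unmixed of height four, and
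\[
\p/\mathfrak c\cong\operatorname{Hom}_S(S/\mathfrak g,S/\mathfrak c)\cong(S/\mathfrak g)(-2).
\]
So $\p=(f_1,\dots,f_5)$ for a quadric $f_5$ with $\mathfrak c:f_5=\mathfrak g$.

The ideal $\p$ is prime. Indeed, $\mathfrak c$ generates $\mathfrak gS_{\mathfrak g}$, so $\mathfrak g$ is not an associated prime of $\p$. The adjugate map is dominant, so Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jo} shows that $\mathfrak c$ defines an integral scheme away from the zeros of $\mathfrak g$.

There is no nonzero linear relation among the $f_j$, because $\mathfrak g$ contains no linear form and $f_1,\dots,f_4$ is a regular sequence. Take $H=k$ and $\kappa(\tilde f_5)=1$, with $\kappa$ zero on $\Lambda$ and on the other $\tilde f_j$. Then $K(Z_3)=0$, so the cubic conditions hold. But $\mathfrak g$ maps to zero in $\D_{0,\kappa}=S/(\mathfrak c,f_5-1)$. As $\dim\mathfrak g_2=9>5=\dim\p_2$, this is not a PBW deformation of $S/\p$.
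\end{example}

\subsection{Actions of cyclic groups}

The next family adds a polynomial to the algebra of \cite[Example~5.2]{CS}, which has infinite dimensional $\Tor_3$.

\begin{example}\label{ex:dioph}
Fix a nonzero $P\in\ZZ[X_1,\dots,X_m]$, and let $C$ be the space of polynomials over $k$ of degree at most $\deg P$. For $f\in C$ and $\nu\in\NN^m$ put $f^\nu(X)=f(X+\nu)$, and write $f^{(i)}$ when $\nu$ is the $i$-th unit vector. Let $V=V_1$ be the direct sum of a copy $\{c_f\mid f\in C\}$ of $C$ and a space with basis $x_1,\dots,x_m,y,a,b$. Let $B_P$ be the quadratic algebra with relations
\begin{equation}\label{eq:BP}
c_fx_i-x_ic_{f^{(i)}},\qquad c_fy\ \ (f(0)=0),\qquad ax_i-x_ia,\qquad ay,\qquad bc_P.
\end{equation}

For a word $\bx$ in the $x_i$, let $\nu(\bx)\in\NN^m$ count the occurrences of each letter. The first family of relations gives $c_P\bx=\bx c_{P^{\nu(\bx)}}$. If $P(\nu(\bx))=0$, the second family then gives $c_P\bx y=0$. In that case there is a syzygy
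\[
w_\bx=1\ot bc_P\ot\bx y-w'_\bx,
\]
of degree $\deg\bx+3$, where $w'_\bx\in bY$ involves only the first two families. Let $W_P$ be the span of these $w_\bx$.

Let $\mu_q$ be the group of $q$-th roots of unity, with elements written $g_\zeta$. Let $g_\zeta$ multiply $x_1$ by $\zeta$ and fix the other generators. Then $H=k\mu_q$ acts on $B_P$. Put $\eta=\frac1q\sum_\zeta g_\zeta$, and define
\[
\kappa_q(bc_P)=a\ot\eta,\qquad\kappa_q(ay)=\eta,
\]
with $\kappa_q=0$ on the first three families in \eqref{eq:BP}. The two deformed relations and their images are fixed by $\mu_q$. So $\kappa_q$ is $H$-linear, and conditions (a) and (b) hold with $\lambda=0$, as in the proof of Corollary~\ref{cor:WW}.
\end{example}

\begin{lemma}\label{lem:WP}
For the algebra $B_P$, we have $\gen{W_P}=Z$.
\end{lemma}

\begin{proof}
Let $B'$ be the algebra obtained by omitting the generator $b$ and the relation $bc_P$. Use the monomials $f$ as a basis of $C$. Order words by degree and then lexicographically, with the $x_i$ smallest. The leading words of the relations of $B'$ are $c_fx_i$, $c_fy$ for $f\ne1$, $ax_i$ and $ay$. They have no overlaps. By the Diamond Lemma \cite{Be}, the words avoiding them, which we call reduced, form a basis of $B'$.

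No leading word begins with $x_i$ or $y$. Hence, for $u_i,u\in B'$,
\begin{equation}\label{eq:free}
\sum_ix_iu_i+yu=0\quad\text{implies}\quad u_1=\dots=u_m=u=0.
\end{equation}

Each reduced word factors uniquely as $\bx u$, where $u$ does not begin with any $x_i$. We have $c_P\bx u=\bx c_{P^{\nu(\bx)}}u$. If $u$ does not begin with $y$, this is a nonzero combination of the reduced words $\bx c_fu$. If $u$ begins with $y$, it equals $P(\nu(\bx))\,\bx c_1u$, and $\bx c_1u$ is reduced. Different pairs $(\bx,u)$ involve different reduced words. So the right annihilator of $c_P$ in $B'$ is generated by the words $\bx y$ with $P(\nu(\bx))=0$.

Next, $B_P\cong\bigoplus_{j\ge0}B'\ot(kb\ot B'/c_PB')^{\ot j}$ is a free left $B'$-module. Therefore \eqref{eq:free} and the description of the annihilator remain true in $B_P$.

Take an element of $\Ker\delta\subseteq I\ot B_P$, and consider the components of its image in $V\ot B_P$. By \eqref{eq:free}, the components along the $c_f$ and along $a$ force the coefficients of the first four families in \eqref{eq:BP} to vanish. The component along $b$ says that the coefficient of $bc_P$ lies in the right annihilator of $c_P$. So $\Ker\delta$ is generated by the elements $bc_P\ot\bx y=\varphi(w_\bx)$, and Lemma~\ref{lem:tor} applies.
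\end{proof}

\begin{proposition}\label{prop:dioph}
The algebra $\D_{0,\kappa_q}$ is a PBW deformation of $B_P\#k\mu_q$ if and only if $P$ has no zero $\nu\in\NN^m$ with $q\mid\nu_1$. If each such zero has $\nu_1+\dots+\nu_m+3>n$, then {\rm(a)--(c)} hold with $W=Z_{\le n}$.
\end{proposition}

\begin{proof}
Let $\nu=\nu(\bx)$ be a zero of $P$, and put $\eta'=\frac1q\sum_\zeta\zeta^{\nu_1}g_\zeta$. Then
\[
K(w_\bx)=(a\ot\eta)*(\bx y)=a\bx y\ot\eta'.
\]
Move $a$ past $\bx$, and then use the deformed relation $ay=\eta$. This gives
\[
K(w_\bx)\equiv\bx\ot\eta\eta'\pmod{J_{\deg\bx+2}}.
\]
If $q\nmid\nu_1$, then $\eta\eta'=0$, so $w_\bx$ lifts. If this happens for all zeros, then $\D_{0,\kappa_q}$ is a PBW deformation, by Lemma~\ref{lem:WP} and Theorem~\ref{thm:main}.

If $q\mid\nu_1$, then $\eta\eta'=\eta$. Since $K(w_\bx)\in J$, we get $\bx\eta=0$ in $\D_{0,\kappa_q}$. But $\bx\ne0$ in $B_P$, which maps onto the free algebra on the $x_i$. So the canonical map $A\to\gr\D_{0,\kappa_q}$ is not injective.

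Under the last hypothesis, every $w_\bx$ of degree at most $n$ lifts. By Lemmas~\ref{lem:WP} and~\ref{lem:lift}, so does every homogeneous syzygy of degree at most $n$. Now apply Lemma~\ref{lem:trunc}.
\end{proof}

We use the Davis-Putnam-Robinson-Matiyasevich theorem \cite{Ma}. It states that every recursively enumerable subset of $\NN$ has the form $\{\nu_1\mid\nu\in\NN^m,\ P(\nu)=0\}$ for some $m$ and some $P\in\ZZ[X_1,\dots,X_m]$. It implies that no algorithm decides whether an integer polynomial has a zero in $\NN^m$.

\begin{theorem}\label{thm:undec}
Let $\Sigma$ be any recursively enumerable set of primes. There is a polynomial $P$ such that, for every prime $p$, the algebra $\D_{0,\kappa_p}$ is a PBW deformation of $B_P\#k\mu_p$ if and only if $p\notin\Sigma$. For every prime $p$, conditions {\rm(a)--(c)} hold with $W=Z_{\le p+2}$.

Moreover, no algorithm decides, given $P$, whether the cubic conditions for $B_P$ are sufficient for all $H$.
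\end{theorem}

\begin{proof}
Choose $P$ with $\Sigma=\{\nu_1\mid\nu\in\NN^m,\ P(\nu)=0\}$. It is nonzero, since $\Sigma\ne\NN$. A zero $\nu$ satisfies $p\mid\nu_1$ exactly when $\nu_1=p$. The first two claims now follow from Proposition~\ref{prop:dioph}.

For the last claim we may restrict to polynomials with $P(0)\ne0$. If $P$ has no zero in $\NN^m$, then $0$ is a test space for every $H$, by Lemma~\ref{lem:WP}. So the cubic conditions suffice. If $P$ has a zero, take $q=1$ and $n=3$ in Proposition~\ref{prop:dioph}. Then $\D_{0,\kappa_1}$ satisfies the cubic conditions and is not a PBW deformation. An algorithm as in the statement would therefore decide whether $P$ has a zero.
\end{proof}

Taking $\Sigma$ nonrecursive, and hence infinite, gives Theorem~\ref{thm:introundec}. The computations are unchanged if each $k\mu_p$ is replaced by the group algebra of the group of all roots of unity. So there is even a single pair $(B,H)$, with $B$ a finitely generated quadratic algebra, for which no finite dimensional $W$ gives a valid criterion. That Hopf algebra is not noetherian, and in view of Remark~\ref{rem:finite} we ask the following.

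\begin{question}
Let $B$ be connected and finitely presented, and let $H$ be an affine noetherian Hopf algebra acting on $B$. Is there a finite dimensional $W\subseteq Z$ such that conditions (a)--(c) characterize the PBW deformations of $B\#H$?
\end{question}

\begin{thebibliography}{99}

\bibitem{An} D.~J. Anick, Diophantine equations, Hilbert series, and undecidable spaces, {\it Ann. of Math.} 122 (1985), 87--112.

\bibitem{ASS} A.~Ardizzoni, P.~Saracco, and D.~\c Stefan, PBW-deformations of graded rings, arXiv:1710.04444.

\bibitem{Ar} M.~Artin, {\it Lectures on Deformations of Singularities}, Tata Institute of Fundamental Research, Bombay, 1976.

\bibitem{BeG} R.~Berger and V.~Ginzburg, Higher symplectic reflection algebras and non-homogeneous $N$-Koszul property, {\it J. Algebra} 304 (2006), 577--601.

\bibitem{Be} G.~M. Bergman, The diamond lemma for ring theory, {\it Adv. Math.} 29 (1978), 178--218.

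\bibitem{BG} A.~Braverman and D.~Gaitsgory, Poincar\'e-Birkhoff-Witt theorem for quadratic algebras of Koszul type, {\it J. Algebra} 181 (1996), 315--328.

\bibitem{CS} T.~Cassidy and B.~Shelton, PBW-deformation theory and regular central extensions, {\it J. Reine Angew. Math.} 610 (2007), 1--12.

\bibitem{Jo} J.-P. Jouanolou, {\it Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem{Ma} Yu.~V. Matiyasevich, {\it Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{OH} H.~Ohsugi and T.~Hibi, Toric ideals generated by quadratic binomials, {\it J. Algebra} 218 (1999), 509--527.

\bibitem{PS} C.~Peskine and L.~Szpiro, Liaison des vari\'et\'es alg\'ebriques.~I, {\it Invent. Math.} 26 (1974), 271--302.

\bibitem{PP} A.~Polishchuk and L.~Positselski, {\it Quadratic Algebras}, University Lecture Series 37, American Mathematical Society, 2005.

\bibitem{Po} L.~Positselski, Relative nonhomogeneous Koszul duality, arXiv:1911.07402.

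\bibitem{SW} A.~V. Shepler and S.~Witherspoon, Deformation theory and Hopf actions on Koszul algebras, arXiv:2504.14397.

\bibitem{WW} C.~Walton and S.~Witherspoon, Poincar\'e-Birkhoff-Witt deformations of smash product algebras from Hopf actions on Koszul algebras, {\it Algebra Number Theory} 8 (2014), 1701--1731.

\end{thebibliography}

\end{document}
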